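\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hT}{\widehat{\mathbb{T}}}
\newcommand{\LL}{\mathbb{L}}
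\newcommand{\Cstar}{\mathbb{C}^\times}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Corr}[1]{\left\langle\!\!\left\langle #1\right\rangle\!\!\right\rangle}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{A Short Proof of the Mirror Theorem for Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coates--Corti--Iritani--Tseng that the extended $I$-function of a semi-projective toric Deligne--Mumford stack lies on Givental's Lagrangian cone. One localization calculation shows that certain shift operators define vector fields tangent to the cone. The theorem then follows by inspecting a single term of lowest order.
\end{abstract}

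\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mirror theorem of Coates--Corti--Iritani--Tseng \cite{CCIT} describes the genus-zero Gromov--Witten theory of a smooth semi-projective toric Deligne--Mumford stack $\X$. Extending work of Givental \cite{Givental:toric}, it asserts that an explicit hypergeometric series, the $S$-extended $I$-function, is a point of the Lagrangian cone $\sL_\X$ of \cite{Givental:symplectic}. In this paper we give a short proof of this result, which we state as Theorem~\ref{thm:mirror}. We keep the full generality of the original: the theory is equivariant, $\X$ may be non-compact and may have generic isotropy, no positivity is imposed on $c_1(\X)$, and the set $S$ is arbitrary.

The argument runs as follows. The $I$-function is annihilated by operators
\[
P_i=\theta_i+z^{-1}u_i-z^{-1}\sS_i ,
\]
one for each homogeneous co-ordinate $Z_i$ on $\X$. Here $\theta_i$ multiplies a term of extended degree $\lambda$ by $\lambda_i$, the class $u_i$ is that of the divisor $Z_i=0$, and $\sS_i$ is an explicit shift operator. Let $J$ be the point of the cone with the same polynomial part in $z$ as $I$. We show that $P_iJ$ is tangent to the cone, so the lowest-order term of $P_i(J-I)$ is polynomial in $z$. But at a torus-fixed point where $Z_i\neq 0$, the class $u_i$ vanishes and $\sS_i$ raises the order. At such a point $P_i$ just multiplies the lowest-order term of $J-I$ by $\lambda_i$, and we can choose $i$ so that $\lambda_i\ne0$. That term is therefore both polynomial in $z$ and $O(z^{-1})$. Hence $J=I$.

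Several proofs are already known. The one in \cite{CCIT} follows Brown \cite{Brown}: it characterizes $\sL_\X$ by recursion relations obtained from a sum over decorated trees, and it treats the fixed points using orbifold quantum Riemann--Roch \cite{Tseng} and the Gromov--Witten theory of $BG$. Cheong--Ciocan-Fontanine--Kim \cite{CCFK} develop orbifold quasimap theory and deduce the theorem from a wall-crossing formula. Wang \cite{Wang} and Zhou \cite{Zhou} prove wall-crossing formulas for wider classes of targets by localization on master spaces, and Woodward \cite{Woodward} approaches such formulas through gauged maps. The proof here uses only ordinary orbifold stable maps. It involves no sum over trees, no analysis of poles, no Hodge integrals and no change of stability condition. Of the universal identities in Gromov--Witten theory it needs only the Divisor Equation.

The closest earlier work is Iritani's proof for toric \emph{manifolds} \cite{Iritani:shift,Iritani:big}, and we owe the use of shift operators to it. These operators originate in \cite{Seidel,OP,BMO,MO}. For manifolds, the formula for $\sS_i$, its derivation by localization on a Seidel space, the tangency of $z^{-1}\sS_i$ to the cone, and the equation $P_iI=0$ are all due to Iritani, who asks in \cite{Iritani:shift} whether the method extends to orbifolds. We carry out this extension, and we shorten the method in two places. First, Iritani integrates the vector fields $z^{-1}\sS_i$ and has to construct a solution with prescribed asymptotics, a step which he singles out as the most technical one. The lowest-order argument above replaces it. Second, we insert descendants directly on the Seidel space. This removes the need for the quantum connection, its fundamental solution, minimal section classes, and the ruling of the cone.

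Other ingredients also have precedents. Exploiting the polynomiality in $z$ of an integral over sections goes back to Givental \cite{Givental:toric}, and Coates \cite{Coates} obtains points of the cone from graph spaces with descendant insertions. Comparing $I$ order by order with the point of the cone that has the same polynomial part is also the strategy of \cite{Wang}, where the recursion is a different one. Seidel spaces of orbifolds were studied by Tseng--Wang \cite{TW}, and Gonz\'alez \cite{Gonzalez} has recently related shift operators on GIT quotients to the quantum Kirwan map.

Sections~\ref{sec:GW} and~\ref{sec:toric} fix notation and list the foundational facts that we use, and Section~\ref{sec:statement} states the theorem. Section~\ref{sec:cone} contains the main argument, in the form of a criterion for a series to lie on $\sL_\X$. In Section~\ref{sec:proof} we check the criterion for the $I$-function.

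\section{Gromov--Witten Theory}\label{sec:GW}

\subsection{Gromov--Witten Invariants}

Let $\Y$ be a smooth toric Deligne--Mumford stack with semi-projective coarse space and torus $\TT$. Write $I\Y$ for the inertia stack, $\inv$ for its involution, and $S_\TT$ for the fraction field of $H^\bullet_\TT(\mathrm{pt},\CC)$. Chen--Ruan cohomology is the space $H^\bullet_\TT(I\Y,\CC)$, with the $S_\TT$-valued pairing $(\alpha,\beta)=\int_{I\Y}\alpha\cup\inv^\star\beta$. Integrals over non-compact spaces are defined by localization. We freely replace tori by finite covers, so weights may be rational.

Let $\K=\K_{0,p}(\Y,d)$ be the stack of $p$-pointed genus-zero twisted stable maps of degree $d$ \cite{AV,AGV}. Its evaluation maps land in the rigidified inertia stack $\bar I\Y$, whose cohomology we identify with that of $I\Y$. With $\psi_j$ the cotangent class of the coarse curve at the $j$th marking, we set
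\[
\langle\alpha_1\psi^{\nu_1},\dots,\alpha_p\psi^{\nu_p}\rangle_{0,p,d}
=\int_{[\K]^\vir}\prod_{j=1}^p\ev_j^\star(\alpha_j)\,\psi_j^{\nu_j}.
\]
These agree with the invariants defined by weighted virtual classes in \cite{Tseng,CCIT}. A smooth point of the domain with isotropy $\mu_r$ has \emph{type} $g$ if the element acting on its tangent line by $e^{2\pi\sqrt{-1}/r}$ maps to $g$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] \emph{Properness} \cite[Theorem 1.4.1]{AV}. If the coarse space of $\Y$ is projective over an affine variety, then $\K$ is proper over that variety. In particular the evaluation maps are proper.

\item[(F2)] \emph{Virtual localization} \cite{GP}, \cite[\S9]{Liu}. The class $[\K]^\vir$ is the sum, over the fixed components $F$, of the push-forwards of $[F]^\vir/e(N_F^\vir)$. Here $[F]^\vir$ and $N^\vir_F$ come from the fixed and moving parts of the virtual tangent space. At $h\colon\C\to\Y$ this space is
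\[
\chi(\C,h^\star T\Y)+\Def(\C)-\aut(\C),
\]
where $\chi=H^0-H^1$ and the last two terms are the infinitesimal deformations and automorphisms of the marked twisted curve.

\item[(F3)] \emph{Nodes} \cite[\S5]{AGV}, \cite[\S9]{Liu}. The two branches at a node have inverse types. Stable maps with a distinguished separating node are parametrized by the fibre product over $\bar I\Y$ of the moduli stacks of the two halves, compatibly with obstruction theories. If the node has isotropy $\mu_r$, the line that smooths it has first Chern class $-(\psi+\psi')/r$, where $\psi,\psi'$ are the cotangent classes of the coarse branches.

\item[(F4)] \emph{Ages} \cite[\S7.2]{AGV}. If $L$ is a line bundle on a smooth twisted curve, its push-forward to the coarse curve is a line bundle whose degree is $\deg L$ minus the sum of the ages of $L$ at the stacky points.

\item[(F5)] \emph{Divisor Equation} \cite[\S8.3]{AGV}. Let $u\in H^2_\TT(\Y)$. Then $\langle u,\alpha,\beta\rangle_{0,3,0}=(u\alpha,\beta)$, and if $d\ne0$ or $p\ge3$ then
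\[
\langle u,\alpha_1\psi^{\nu_1},\dots,\alpha_p\psi^{\nu_p}\rangle_{0,p+1,d}
=(u\cdot d)\langle\alpha_1\psi^{\nu_1},\dots\rangle_{0,p,d}
+\sum_{j:\nu_j>0}\langle\dots,u\alpha_j\psi^{\nu_j-1},\dots\rangle_{0,p,d}.
\]
\end{enumerate}

\subsection{Givental's Cone and Its Tangent Vectors}

Fix a target $\X$ as above, with coarse space $X$, and put $H=H^\bullet_\TT(I\X,\CC)$. We regard degrees as integral points of the Mori cone $\NE(X)\subset H_2(X,\RR)$. Let $x=(x_1,\dots,x_m)$ and $t=(t_1,\dots,t_n)$ be formal variables. A \emph{series} is a formal sum of monomials $Q^dx^kt^\gamma$. Fixing an ample class $\omega$, we give this monomial the \emph{order} $\omega\cdot d+|k|+|\gamma|$. There are finitely many monomials of order below any given bound, and only the constant monomial has order zero.

Let $\sH$ be the space of series with coefficients in $H\otimes_{H^\bullet_\TT(\mathrm{pt})}S_\TT(\!(z^{-1})\!)$. It splits as $\sH_+\oplus\sH_-$, where $\sH_+$ contains the non-negative powers of $z$ and $\sH_-$ the negative ones. Let $\Omega(f,g)$ be the coefficient of $z^{-1}$ in $(f(-z),g(z))$.

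Let $\bt(z)\in\sH_+$ have no term of order zero, and let $\{\phi_\alpha\}$, $\{\phi^\alpha\}$ be dual bases over $S_\TT$. Omitting unstable terms, put
\begin{align*}
\Corr{\alpha_1,\dots,\alpha_r}&=\sum_{d,p}\frac{Q^d}{p!}\langle\alpha_1,\dots,\alpha_r,\bt(\psi),\dots,\bt(\psi)\rangle_{0,r+p,d},\\
J_\bt(z)&=z+\bt(-z)+\sum_\alpha\Corr{\frac{\phi_\alpha}{z-\psi}}\phi^\alpha .
\end{align*}
By definition, the \emph{points of $\sL_\X$} with values in $S_\TT[\![Q,x,t]\!]$ are the series $J_\bt(-z)$. The derivative of $J_\bt$ with respect to $\bt$ in the direction $w\in\sH_+$ is
\[
D_w(z)=w(-z)+\sum_\alpha\Corr{w(\psi),\frac{\phi_\alpha}{z-\psi}}\phi^\alpha .
\]

\begin{defn}
An element $v\in\sH$ is \emph{tangent} at $J_\bt$ if $\Omega(D_w,v)=0$ for all $w=\beta z^\nu$ with $\beta\in H$ and $\nu\ge0$. Tangent elements form a module over $S_\TT[\![Q,x,t]\!]$.
\end{defn}

For $u\in H^2_\TT(\X)$, let $\partial_u$ be the derivation that multiplies $Q^dx^kt^\gamma$ by $u\cdot d$.

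\begin{lem}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item[(a)] If $v$ is tangent at $J_\bt$ and has no terms of order less than $\kappa$, then its terms of order $\kappa$ lie in $\sH_+$.
\item[(b)] The series $\partial J_\bt/\partial x_j$, $\partial J_\bt/\partial t_j$ and $(\partial_u+u/z)J_\bt$ are tangent at $J_\bt$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $v_*$ be the coefficient in $v$ of a monomial of order $\kappa$. For $w=\beta z^\nu$, the series $D_w(-z)$ equals $\beta z^\nu$ up to terms of positive order. So tangency forces the coefficient of $z^{-\nu-1}$ in $v_*$ to pair to zero with every $\beta$.

(b) For all $w,w'\in\sH_+$ we have
\[
\Omega(D_w,D_{w'})=\Corr{w'(\psi),w(\psi)}-\Corr{w(\psi),w'(\psi)}=0,
\]
so every $D_{w'}$ is tangent. The chain rule now deals with the first two series. For the third, put $w(z)=u\,(\bt(z)-\bt(0))/z$. Applying (F5) to each term of $D_u$ gives
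\[
D_u=D_w+\frac uz J_\bt+\big(\partial_uJ_\bt-D_{\partial_u\bt}\big).
\]
Here the expression in parentheses collects the factors $u\cdot d$, and the three-point invariant of degree zero supplies the term $u\,\bt(0)/z$. Thus $(\partial_u+u/z)J_\bt=D_{u-w+\partial_u\bt}$.
\end{proof}

\section{Toric Deligne--Mumford Stacks}\label{sec:toric}

This Section recalls standard toric geometry; see \cite{BCS,Jiang}, \cite[\S3.1]{Iritani:integral} and \cite{CLS}.

\subsection{Stacky Fans}

Let $\X$ be the stack defined by a stacky fan $(N,\Sigma,\rho)$. Thus $N$ is a finitely generated abelian group, $\Sigma$ is a rational simplicial fan in $N_\RR=N\otimes\RR$, and $\rho_1,\dots,\rho_n\in N$ are elements whose images $\bar\rho_i\in N_\RR$ generate the rays of $\Sigma$. We assume that the coarse space $X$ is semi-projective. Equivalently, the support $|\Sigma|$ is convex of full dimension, and $\Sigma$ carries a strictly convex piecewise linear function. We identify a cone with the set of indices of its rays. \emph{The letter $\sigma$ always denotes a top-dimensional cone.}

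Let $\Bx(\sigma)$ be the set of $b\in N$ such that $\bar b=\sum_{j\in\sigma}b_j\bar\rho_j$ with $0\le b_j<1$. We identify it with the finite group $N(\sigma)=N/\sum_{j\in\sigma}\ZZ\rho_j$. The union of the sets $\Bx(\sigma)$ indexes the components of $I\X$, and $y^b\in H$ denotes the unit class of the component indexed by $b$. The torus is $\TT=N\otimes\Cstar$, and $u_1,\dots,u_n\in H^2_\TT(\X)$ are the classes of the toric divisors. Setting $d_i=u_i\cdot d$ identifies $H_2(X,\RR)$ with $\{d\in\RR^n:\sum d_i\bar\rho_i=0\}$, and then
\begin{equation}\label{eq:mori}
\NE(X)=\sum_\sigma\{d: d_i\ge0\text{ for all }i\notin\sigma\}.
\end{equation}

\subsection{Extended Degrees}

Let $S=\{1,\dots,m\}$ be a finite set with a map $j\mapsto s_j$ to $N_\Sigma=\{c\in N:\bar c\in|\Sigma|\}$. Put $\rho_{n+j}=s_j$ and $u_{n+j}=0$. From now on the condition $i\notin\sigma$ includes the indices $n<i\le n+m$. Let $\LL^S$ be the kernel of the map $\rho^S\colon\ZZ^{n+m}\to N$ that sends the basis vector $e_i$ to $\rho_i$.

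Write $\bar s_j=\sum_{i\le n}s_{ji}\bar\rho_i$, with coefficients $s_{ji}\ge0$ supported on the minimal cone containing $\bar s_j$. The formulas
\[
k_j=\lambda_{n+j},\qquad d_i=\lambda_i+\sum_{j=1}^m k_js_{ji}
\]
define an isomorphism $\lambda\mapsto(d,k)$ from $\LL^S\otimes\QQ$ to $H_2(X,\QQ)\oplus\QQ^m$. We write $\tQ^\lambda=Q^dx^k$. Let $\theta_i$ be the derivation that multiplies $\tQ^\lambda t^\gamma$ by $\lambda_i$, so that
\begin{equation}\label{eq:theta}
\theta_i=\partial_{u_i}-\sum_{j=1}^m s_{ji}x_j\frac{\partial}{\partial x_j}\quad(i\le n),
\qquad \theta_{n+j}=x_j\frac{\partial}{\partial x_j}.
\end{equation}
Define
\begin{gather*}
\Lambda^S_\sigma=\{\lambda\in\LL^S\otimes\QQ:\lambda_i\in\ZZ\text{ for all }i\notin\sigma\},
\qquad v^S(\lambda)=\sum_{i=1}^{n+m}\lceil\lambda_i\rceil\rho_i,\\
\Lambda E^S=\Big\{\lambda\in\bigcup_\sigma\Lambda^S_\sigma: d\in\NE(X)\text{ and }k_j\ge0\text{ for all }j\Big\}.
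\end{gather*}
If $\lambda\in\Lambda^S_\sigma$, then $b=v^S(\lambda)$ lies in $\Bx(\sigma)$ and $b_j=\langle-\lambda_j\rangle$, where $\langle\cdot\rangle$ is the fractional part. Moreover $d$ is integral: an integral piecewise linear function $\varphi$ vanishing on $\sigma$ pairs with $d$ to give $\sum_{i\notin\sigma}\lambda_i\varphi(\bar\rho_i)\in\ZZ$. From \eqref{eq:mori} we see that
\begin{equation}\label{eq:effective}
\lambda\in\Lambda^S_\sigma\text{ and }\lambda_i\ge0\text{ for all }i\notin\sigma
\quad\Longrightarrow\quad\lambda\in\Lambda E^S .
\end{equation}

\begin{notation}\label{not:ell}
Given $\sigma$ and $1\le i\le n+m$, write $\bar\rho_i=\sum_{j\in\sigma}a_{ij}\bar\rho_j$, suppressing the dependence of $a_{ij}$ on $\sigma$, and set
\[
\ell(\sigma,i)=e_i-\sum_{j\in\sigma}a_{ij}e_j\in\Lambda_\sigma^S .
\]
This lies in $\Lambda E^S$ by \eqref{eq:effective}, and $v^S(\ell(\sigma,i))=\rho_i$ in $N(\sigma)$. If $i\notin\sigma$ then $\ell(\sigma,i)\neq0$, so $\tQ^{\ell(\sigma,i)}$ has positive order.
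\end{notation}

\subsection{Quotient Presentation and Fixed Points}\label{sec:fixed}

Suppose in this subsection that $\rho^S$ is surjective. Then $\X=[U/G]$, where $G=\LL^S\otimes\Cstar$ acts through $(\Cstar)^{n+m}$ on
\[
U=\bigcup_\sigma\{Z\in\CC^{n+m}:Z_i\ne0\text{ for all }i\notin\sigma\},
\]
and $u_i$ is the class of the divisor $Z_i=0$. After passing to a finite cover, $\TT$ acts through a homomorphism to $(\Cstar)^{n+m}$, and $\TT\times G\to(\Cstar)^{n+m}$ is an isogeny.

The fixed points are the substacks $\X_\sigma=\{Z_j=0:j\in\sigma\}\cong BG_\sigma$. The tangent weights at $\X_\sigma$ are the restrictions $u_j(\sigma)$ of the classes $u_j$, $j\in\sigma$, and they form the basis dual to $\{\bar\rho_j\}_{j\in\sigma}$. For $i\notin\sigma$ we have $u_i(\sigma)=0$. The labelling of twisted sectors by box elements is given by the group isomorphisms
\begin{equation}\label{eq:sectors}
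G_\sigma\cong\Lambda^S_\sigma/\LL^S\cong N(\sigma),\qquad
\exp(-2\pi\sqrt{-1}\lambda)\ \leftrightarrow\ \lambda\ \leftrightarrow\ v^S(\lambda).
\end{equation}
Thus $b$ acts on $Z_j$ with age $b_j$. The part of the tangent space fixed by $b$ has Euler class
\[
e_{\sigma,b}=\prod_{j\in\sigma:\,b_j=0}u_j(\sigma).
\]

A localized class $f$ is determined by its restrictions $f_{\sigma,b}$ to the components of the stacks $I\X_\sigma$, and these may be prescribed arbitrarily. Let $1_{\sigma,b}$ be the class that restricts to $1$ at $(\sigma,b)$ and to $0$ elsewhere. The pairing is
\begin{equation}\label{eq:pairing}
(f,g)=\sum_\sigma\sum_{b\in N(\sigma)}\frac{f_{\sigma,b}\;g_{\sigma,-b}}{|G_\sigma|\,e_{\sigma,b}},
\end{equation}
and therefore
\begin{align}
J_\bt(z)_{\sigma,b}&=\delta_{b,0}\,z+\bt_{\sigma,b}(-z)+|G_\sigma|\,e_{\sigma,b}\Corr{\frac{1_{\sigma,-b}}{z-\psi}},\label{eq:Jloc}\\
D_w(-z)_{\sigma,b}&=w_{\sigma,b}(z)+|G_\sigma|\,e_{\sigma,b}\Corr{w(\psi),\frac{1_{\sigma,-b}}{-z-\psi}}.\label{eq:Dloc}
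\end{align}

\section{Toric Mirror Theorem}\label{sec:statement}

For $c\in\QQ$, put
\[
A_c(u)=\frac{\prod_{q\le0,\ q\in c+\ZZ}(u+qz)}{\prod_{q\le c,\ q\in c+\ZZ}(u+qz)},
\]
where common factors are cancelled before any value is substituted for $u$.

\begin{defn}[\cite{CCIT}]
The \emph{$S$-extended $\TT$-equivariant $I$-function} of $\X$ is
\[
I^S(z)=z\,e^{\sum_{i=1}^nu_it_i/z}\sum_{\lambda\in\Lambda E^S}\tQ^\lambda\,e^{\sum_{i=1}^nd_it_i}
\Bigg(\prod_{i=1}^{n+m}A_{\lambda_i}(u_i)\Bigg)y^{v^S(\lambda)} .
\]
We view it as an element of $\sH$ by expanding at $z=\infty$.
\end{defn}

\begin{thm}[{\cite[Theorem 31]{CCIT}}]\label{thm:mirror}
For every smooth toric Deligne--Mumford stack $\X$ with semi-projective coarse space, and every finite set $S$ with a map to $N_\Sigma$, the series $I^S(-z)$ is an $S_\TT[\![Q,x,t]\!]$-valued point of $\sL_\X$.
\end{thm}

\begin{cor}
If $X$ is projective, the same holds for the non-equivariant $I$-function and the non-equivariant cone.
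\end{cor}

\begin{proof}
The Theorem says that $I^S=J_\bt$, where $z+\bt(-z)$ is the $\sH_+$-part of $I^S$. The expansion of $I^S$ involves only non-localized classes (Proposition~\ref{prop:easy}) and the moduli stacks are proper, so we may set the equivariant parameters to zero on both sides.
\end{proof}

\section{Shift Operators and the Lagrangian Cone}\label{sec:cone}

In this Section we give a sufficient condition for a series to lie on $\sL_\X$. We assume throughout that $\rho^S$ is surjective.

\subsection{A Criterion for Points on the Cone}

\begin{defn}
A series $f\in\sH$ is \emph{rational} if every coefficient of every $f_{\sigma,b}$ lies in the subfield $S_\TT(z)$ of $S_\TT(\!(z^{-1})\!)$. A series in $\sH_+$ is \emph{polynomial} if each of its coefficients is a finite $\CC$-linear combination of classes $z^\nu u_1^{\nu_1}\cdots u_n^{\nu_n}y^b$.
\end{defn}

The series $J_\bt$ and $D_w$ are rational. This follows from \eqref{eq:Jloc}, \eqref{eq:Dloc} and (F2), because on each fixed component $\psi$ is the sum of a weight and a nilpotent class.

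\begin{defn}[Shift Operator]\label{def:shift}
For $1\le i\le n+m$, let $\Phi_i$ be the automorphism of $S_\TT(z)$ that fixes $z$ and sends each weight $\xi$ of $\TT$ to $\xi-\xi(\bar\rho_i)z$. Thus $\Phi_i(u_j(\sigma))=u_j(\sigma)-a_{ij}z$ for $j\in\sigma$. For a rational series $f$, define a rational series $\sS_if$ by
\[
(\sS_if)_{\sigma,b+\rho_i}=\tQ^{\ell(\sigma,i)}\Bigg(\prod_{j\in\sigma}A_{-a_{ij}-b_j}\big(u_j(\sigma)\big)\Bigg)\Phi_i(f_{\sigma,b}),
\qquad b\in N(\sigma).
\]
\end{defn}

\begin{thm}\label{thm:criterion}
Let $\fb\in\sH$ be a series whose term of order zero is $z$. Suppose that:
\begin{enumerate}
\item[(C1)] $\fb$ is rational and its $\sH_+$-part is polynomial;
\item[(C2)] $\partial\fb/\partial t_j=(\partial_{u_j}+u_j/z)\fb$ for $1\le j\le n$;
\item[(C3)] $(z\theta_i+u_i)\fb=\sS_i\fb$ at $t=0$, for $1\le i\le n+m$.
\end{enumerate}
Then $\fb(-z)$ is a point of $\sL_\X$.
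\end{thm}

The geometric input is the following statement, which we prove in Section~\ref{sec:localization}.

\begin{prop}\label{prop:shift}
Let $\bt\in\sH_+$ be polynomial, with no term of order zero. Then $z^{-1}\sS_iJ_\bt$ is tangent at $J_\bt$ for $1\le i\le n+m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $z+\bt(-z)$ be the $\sH_+$-part of $\fb$, and put $\varepsilon=J_\bt-\fb$. This is a rational element of $\sH_-$ with no term of order zero. Suppose that $\varepsilon\ne0$. Choose a non-zero term $\varepsilon_*\tQ^\lambda t^\gamma$ of $\varepsilon$ whose order $\kappa>0$ is minimal.

For each $j\le n$, the series
\[
t_j\Big(\frac{\partial}{\partial t_j}-\partial_{u_j}-\frac{u_j}z\Big)\varepsilon
\]
is tangent at $J_\bt$, by (C2) and Lemma~\ref{lem:tangent}(b). It has no terms of order less than $\kappa$, and its coefficient of $\tQ^\lambda t^\gamma$ is $\gamma_j\varepsilon_*$. By Lemma~\ref{lem:tangent}(a), $\gamma_j\varepsilon_*$ lies in $\sH_+\cap\sH_-=0$. Hence $\gamma=0$ and $\lambda\ne0$.

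Now set $t=0$ in $\fb$, $\bt$ and $\varepsilon$. Choose $(\sigma,b)$ with $(\varepsilon_*)_{\sigma,b}\ne0$. The vectors $\bar\rho_j$, $j\in\sigma$, are linearly independent, so the non-zero relation $\lambda$ has $\lambda_i\ne0$ for some $i\notin\sigma$. By (C3),
\[
v:=\big(\theta_i+z^{-1}u_i-z^{-1}\sS_i\big)\varepsilon=\big(\theta_i+z^{-1}u_i\big)J_\bt-z^{-1}\sS_iJ_\bt .
\]
This is tangent at $J_\bt$ by \eqref{eq:theta}, Lemma~\ref{lem:tangent}(b) and Proposition~\ref{prop:shift}, and it has no terms of order less than $\kappa$. Since $i\notin\sigma$, we have $u_i(\sigma)=0$ and $\tQ^{\ell(\sigma,i)}$ has positive order. So the coefficient of $\tQ^\lambda$ in $v_{\sigma,b}$ is $\lambda_i(\varepsilon_*)_{\sigma,b}$. This is non-zero and contains only negative powers of $z$, contradicting Lemma~\ref{lem:tangent}(a). Thus $\fb=J_\bt$.
\end{proof}

\subsection{The Seidel Space}

Fix $i$. For $s\in\Cstar$, let $s^{-e_i}Z$ denote the result of dividing the $i$th co-ordinate of $Z$ by $s$. Define
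\[
\E=\big[U\times(\CC^2\setminus0)\,\big/\,G\times\Cstar\big],\qquad
(g,s)\cdot(Z,v_0,v_1)=(g\,s^{-e_i}Z,\ sv_0,\ sv_1).
\]
The function $v_1/v_0$ defines a map $\E\to\PP^1$, and over each of the two standard charts $\E$ is the product $\X\times\CC$. Write $\X_0$, $\X_\infty$ for the fibres over $0$, $\infty$. Isotropy groups of $\E$ lie in $G\times\{1\}$, so the components of $I\E$ correspond to those of $I\X$.

The torus $\hT=\TT\times\Cstar$ acts on $\E$, where $s$ in the second factor sends $(Z,v_0,v_1)$ to $(Z,s^{-1}v_0,v_1)$. Let $z$ be the equivariant parameter of this factor. The weights of $T_0\PP^1$ and $T_\infty\PP^1$ are $z$ and $-z$. The second factor acts trivially on $\X_\infty$, and it acts by $s^{-e_i}$ on $\X_0$. As $G$ acts trivially on $\X$, a finite cover of $\hT$ acts on $\X_0$ through a surjection to $\TT$, which pulls a weight $\xi$ back to $\Phi_i(\xi)$. Consequently:
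\begin{equation}\label{eq:fibres}
\parbox{0.85\textwidth}{the $\hT$-equivariant divisor classes and localization contributions for $\X_\infty$ are the $\TT$-equivariant ones for $\X$, and those for $\X_0$ are their images under $\Phi_i$.}
\end{equation}

\begin{lem}\label{lem:semiproj}
The coarse space of $\E$ is semi-projective.
\end{lem}

\begin{proof}
Its fan lies in $N_\RR\oplus\RR$ and has maximal cones $\sigma+\RR_{\ge0}(0,1)$ and $\sigma+\RR_{\ge0}(\bar\rho_i,-1)$. Because $\bar\rho_i$ belongs to the convex cone $|\Sigma|$, the support of this fan is
\[
\{(v,a): v\in|\Sigma|\text{ and }v+a\bar\rho_i\in|\Sigma|\},
\]
which is convex. Let $\varphi$ be a strictly convex piecewise linear function for $\Sigma$. Consider the function equal to $\varphi(v)$ for $a\ge0$ and to $\varphi(v+a\bar\rho_i)-Ca$ for $a\le0$. It is strictly convex across the walls $\sigma\times\{0\}$ when $C\gg0$, and across all other walls because $\varphi$ is.
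\end{proof}

A map from a twisted curve to $\E$ determines a principal $(G\times\Cstar)$-bundle, and so has a degree in $(\LL^S\otimes\QQ)\oplus\QQ$. This degree determines the rational homology class of the curve, and its second entry is the degree over $\PP^1$. A curve of degree $d$ in a fibre has degree $(\lambda,0)$ with $\tQ^\lambda=Q^d$. Let $L_j$ be the line bundle of the divisor $\{Z_j=0\}\subset\E$. On a curve of degree $(\lambda,1)$ it has degree $(\lambda-e_i)_j$.

The $\TT$-fixed locus of $\E$ is the union of the $G_\sigma$-gerbes $\E_\sigma=\{Z_j=0:j\in\sigma\}$ over $\PP^1$. A \emph{horizontal curve} in $\E_\sigma$ is a representable map $h\colon\C\to\E_\sigma$ from a smooth twisted curve, such that the coarse curve maps isomorphically to $\PP^1$ and all stacky points lie over $0$ or $\infty$.

\begin{lem}\label{lem:horizontal}
Let $b\in N(\sigma)$ and $b'=b+\rho_i$. Up to isomorphism there is exactly one horizontal curve $h\colon\C\to\E_\sigma$ of type $b$ at $0$. It has automorphism group $G_\sigma$, degree $(\ell(\sigma,i),1)$, and type $-b'$ at $\infty$. Furthermore
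\begin{equation}\label{eq:euler}
\frac1{e\big(\chi(\C,h^\star T_{\E/\PP^1})\big)}=\frac1{e_{\sigma,b'}}\prod_{j\in\sigma}A_{-a_{ij}-b_j}\big(u_j(\sigma)\big).
\end{equation}
\end{lem}

\begin{proof}
The gerbe $\E_\sigma$ is trivial over each chart. A $G_\sigma$-cover of a punctured disc with monodromy $g$ extends uniquely to a representable map from a twisted disc to $BG_\sigma$, and this map has type $g$. So horizontal curves are equivalent to sections of $\E_\sigma$ over $\Cstar$, that is, to $G_\sigma$-covers of $\Cstar$. These are classified by their monodromy at $0$, and each has automorphism group $G_\sigma$.

Let $(\lambda,1)$ be the degree of $h$. For $j\notin\sigma$ the section $Z_j$ trivializes $h^\star L_j$, so $(\lambda-e_i)_j=0$. This forces $\lambda=\ell(\sigma,i)$. Applying (F4) to the line bundles given by all characters of $G$, we find that the product of the types at $0$ and $\infty$ is $\exp(2\pi\sqrt{-1}\lambda)$. Under \eqref{eq:sectors} this element is $-\rho_i$, so the type at $\infty$ is $-b'$.

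Finally, $h^\star T_{\E/\PP^1}=\bigoplus_{j\in\sigma}h^\star L_j$. Fix $j\in\sigma$ and put $c=-a_{ij}-b_j$. The bundle $h^\star L_j$ has degree $-a_{ij}$, age $b_j$ at $0$, and age $\langle c\rangle$ at $\infty$. Its push-forward to $\PP^1$ therefore has degree $\lfloor c\rfloor$, and has weight $u_j(\sigma)+\langle c\rangle z$ at $\infty$. So the weights of its cohomology are $u_j(\sigma)+qz$ with $q\in c+\ZZ$, where $0\le q\le c$ for $H^0$ and $c<q<0$ for $H^1$. It follows that $e(H^1)/e(H^0)$ equals $A_c(u_j(\sigma))$ if $c\notin\ZZ$, and $A_c(u_j(\sigma))/u_j(\sigma)$ if $c\in\ZZ$. The second case occurs precisely when $b'_j=0$.
\end{proof}

\subsection{Localization on the Seidel Space}\label{sec:localization}

We now prove Proposition~\ref{prop:shift}. Express each coefficient of $\bt$ in terms of $z$, the $u_j$ and the $y^b$. Replace $u_j$ by $c_1^{\hT}(L_j)$, and $y^b$ by the unit class of the corresponding component of $I\E$. This defines an insertion $\hat\bt(\psi)$ for $\E$. By \eqref{eq:fibres}, its coefficients restrict to those of $\bt$ on $\X_\infty$ and to their images under $\Phi_i$ on $\X_0$.

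Fix $w=\beta z^\nu$ with $\beta\in H$, and let $\iota\colon I\X_\infty\to I\E$ be the inclusion. Consider the following series of $\hT$-equivariant invariants of $\E$:
\[
W=\sum_{\lambda,p}\frac{\tQ^\lambda}{p!}
\big\langle(\iota_\star\beta)\psi^\nu,\hat\bt(\psi),\dots,\hat\bt(\psi)\big\rangle^{\E}_{0,1+p,(\lambda,1)} .
\]
We will see below that only degrees $\lambda=\ell(\sigma,i)+d$ with $d\in\NE(X)$ contribute, so each coefficient of $W$ is a finite sum of invariants.

\emph{The coefficients of $W$ are polynomials in $z$.} Indeed $\ev_1$ is proper, by Lemma~\ref{lem:semiproj} and (F1). Pushing forward along it, we can write each invariant as $\int_{\bar I\X_\infty}\beta\cup\iota^\star\eta$ for a non-localized class $\eta\in H^\bullet_{\hT}(\bar I\E)$. The second factor of $\hT$ acts trivially on $\X_\infty$, so $\iota^\star\eta$ lies in $H[z]$ and the integral lies in $S_\TT[z]$.

It is therefore enough to prove that
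\begin{equation}\label{eq:W}
W=\big(D_w(-z),\ z^{-1}\sS_iJ_\bt(z)\big),
\end{equation}
for then the coefficient of $z^{-1}$ gives $\Omega(D_w,z^{-1}\sS_iJ_\bt)=0$. We compute $W$ using (F2).

\subsubsection*{Fixed maps}
A stable map $h\colon\C\to\E$ of degree $(\lambda,1)$ has exactly one component $\C_1$ that dominates $\PP^1$, and the coarse curve of $\C_1$ maps isomorphically to $\PP^1$. Suppose that $h$ is $\hT$-fixed. Since $\Cstar$ rotates the base, all special points of $\C_1$ lie over $0$ or $\infty$. Since $\TT$ preserves the fibres, $\C_1$ maps to some $\E_\sigma$. Thus $\C_1$ is the horizontal curve given by some pair $(\sigma,b)$. Each of its two ends is one of the following:
\begin{enumerate}
\item[(A)] an unmarked smooth point of $\C$, which must then have trivial type;
\item[(B)] a marking;
\item[(C)] a node, at which a torus-fixed stable map to the fibre is attached.
\end{enumerate}
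The data at the two ends can be chosen independently, subject to matching the types.

\subsubsection*{The virtual tangent space}
As $\C$ has genus zero,
\[
\chi(\C,h^\star T\E)=\chi(\C,h^\star T_{\E/\PP^1})+H^0(\PP^1,T\PP^1).
\]
The last term has weights $z,0,-z$, and the zero weight cancels against the vector field on $\C_1$ that vanishes at both ends. Now normalize $\C$ at the nodes lying on $\C_1$. The virtual tangent space becomes the sum of
\begin{equation}\label{eq:middle}
\chi(\C_1,h^\star T_{\E/\PP^1})+T_0\PP^1+T_\infty\PP^1
\end{equation}
and one term for each end $o\in\{0,\infty\}$:
\begin{enumerate}
\item[(A)] $-T_o\PP^1$, from the vector field on $\C_1$ that moves $o$;
\item[(B)] zero;
\item[(C)] the virtual tangent space of the attached map to $\X_o$, plus the line smoothing the node, minus the part of the tangent space of $\X_o$ fixed by the isotropy group of the node.
\end{enumerate}
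All these terms have non-zero weights, apart from the fixed parts of the virtual tangent spaces of the attached maps. So, by (F3), the virtual class of the fixed locus is pulled back from the fixed loci of the attached maps. Distributing the insertions $\hat\bt$ between the ends turns $1/p!$ into $1/(p_0!\,p_\infty!)$. The total contribution of $(\sigma,b)$ to $W$ is therefore a product of three factors.

\subsubsection*{The horizontal curve}
Its moduli stack is $BG_\sigma$. By Lemma~\ref{lem:horizontal} and \eqref{eq:middle} it contributes
\[
\frac{\tQ^{\ell(\sigma,i)}}{z\,(-z)\,|G_\sigma|\,e_{\sigma,b'}}\prod_{j\in\sigma}A_{-a_{ij}-b_j}\big(u_j(\sigma)\big),
\qquad b'=b+\rho_i .
\]

\subsubsection*{The end at $0$}
The first marking cannot lie here, because $\iota_\star\beta$ vanishes on $\X_0$. Case (A) contributes $\delta_{b,0}\,z$. In case (B) we have $\psi=-z$, and the contribution is $\Phi_i(\bt_{\sigma,b}(-z))$.

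In case (C), let $r$ be the order of $b$. The attached map has a marking that evaluates to $(\sigma,-b)$, and it is glued to $\C_1$ by a fibre product over $B(G_\sigma/\mu_r)$. This fibre product has degree $|G_\sigma|/r$ over the direct product. Including the smoothing line and the fixed part of the tangent space, the node gives the factor
\[
\frac{|G_\sigma|}{r}\cdot\frac{r}{z-\psi}\cdot\Phi_i(e_{\sigma,b}).
\]
Summing over all attached maps, and using (F2) for $\X_0$ together with \eqref{eq:fibres}, we obtain $\Phi_i$ of the last term of \eqref{eq:Jloc}. The three cases thus match the three terms of \eqref{eq:Jloc}, and this end contributes $\Phi_i\big(J_\bt(z)_{\sigma,b}\big)$.

\subsubsection*{The end at $\infty$}
The calculation is the same, with type $-b'$, tangent weight $-z$, and no shift. The first marking lies at this end, so case (A) does not occur, and $\iota_\star\beta$ restricts to $-z\beta$. Cases (B) and (C) give $-z$ times the two terms of \eqref{eq:Dloc}. This end therefore contributes $-z\,D_w(-z)_{\sigma,-b'}$.

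\medskip
Multiplying the three factors and using Definition~\ref{def:shift}, we find
\[
W=\sum_\sigma\sum_{b'\in N(\sigma)}\frac{D_w(-z)_{\sigma,-b'}\ z^{-1}(\sS_iJ_\bt)_{\sigma,b'}}{|G_\sigma|\,e_{\sigma,b'}} .
\]
By \eqref{eq:pairing} this is \eqref{eq:W}, and Proposition~\ref{prop:shift} follows. \qed

\section{Proof of Theorem~\ref{thm:mirror}}\label{sec:proof}

If $S\subset S'$, then $I^S$ is obtained from $I^{S'}$ by setting the additional variables $x_j$ to zero, and this operation sends points of $\sL_\X$ to points of $\sL_\X$. For any $\sigma$, the finite subset $\Bx(\sigma)$ of $N_\Sigma$ generates $N$ together with the $\rho_j$, $j\in\sigma$. After enlarging $S$, we may therefore assume that $\rho^S$ is surjective. The term of order zero in $I^S$ is $z$. So Theorem~\ref{thm:mirror} is a consequence of Theorem~\ref{thm:criterion} and the next two Propositions.

\begin{prop}\label{prop:easy}
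The series $I^S$ satisfies \textup{(C1)} and \textup{(C2)}, and its expansion at $z=\infty$ involves only non-localized classes.
\end{prop}

\begin{prop}\label{prop:difference}
The series $I^S$ satisfies \textup{(C3)}.
\end{prop}

\subsection{Expansion of the Extended $I$-Function}

We prove Proposition~\ref{prop:easy}. If $c\le0$ then $A_c(u)$ is a polynomial in $u$ and $z$. If $c>0$ it is a finite product of factors $(u+qz)^{-1}$ with $q>0$. In both cases it is a rational function whose expansion at $z=\infty$ lies in $\CC[u](\!(z^{-1})\!)$. This gives (C1) and the last assertion. Condition (C2) follows by differentiating the two exponential factors in $I^S$. \qed

\subsection{The Difference Equation for the Extended $I$-Function}

We prove Proposition~\ref{prop:difference}. For $a,c\in\QQ$ we have
\begin{equation}\label{eq:A}
(u+cz)A_c(u)=A_{c-1}(u),\qquad
A_{-a-\langle-c\rangle}(u)\,A_c(u-az)=A_{c-a}(u).
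\end{equation}
The first identity is immediate. For the second, note that the largest non-positive element of $c+\ZZ$ is $-\langle-c\rangle$, so the numerator of $A_c(u-az)$ cancels the denominator of $A_{-a-\langle-c\rangle}(u)$.

Set $t=0$ and fix $\sigma$. Then
\begin{equation}\label{eq:Iloc}
I^S_{\sigma,b}=z\sum_{\lambda\in\Lambda^S_\sigma:\ v^S(\lambda)=b}\tQ^\lambda I_\lambda,
\qquad\text{where}\quad I_\lambda=\prod_{j=1}^{n+m}A_{\lambda_j}\big(u_j(\sigma)\big).
\end{equation}
To see that the range of summation is correct, let $\lambda\in\Lambda E^S$. The indices $j$ with $\lambda_j\notin\ZZ$ span the minimal cone containing the image of $v^S(\lambda)$, so $v^S(\lambda)\in\Bx(\sigma)$ implies $\lambda\in\Lambda^S_\sigma$. Conversely, if $\lambda\in\Lambda^S_\sigma$ is not in $\Lambda E^S$, then by \eqref{eq:effective} some $\lambda_j$ with $j\notin\sigma$ is a negative integer, and $I_\lambda$ contains the factor $A_{\lambda_j}(0)=0$.

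Take $\lambda$ as in \eqref{eq:Iloc}, so that $b_j=\langle-\lambda_j\rangle$, and put $\mu=\lambda+\ell(\sigma,i)$. The $j$th entry of $\mu-e_i$ is $\lambda_j-a_{ij}$ for $j\in\sigma$ and $\lambda_j$ for $j\notin\sigma$. The second and then the first identity in \eqref{eq:A} give
\[
\Bigg(\prod_{j\in\sigma}A_{-a_{ij}-b_j}\big(u_j(\sigma)\big)\Bigg)\Phi_i(I_\lambda)
=\prod_{j=1}^{n+m}A_{(\mu-e_i)_j}\big(u_j(\sigma)\big)
=\big(u_i(\sigma)+\mu_iz\big)I_\mu .
\]
Also $v^S(\mu)=b+\rho_i$ in $N(\sigma)$. So $\sS_i$ carries the term of \eqref{eq:Iloc} indexed by $\lambda$ to the image under $z\theta_i+u_i$ of the term indexed by $\mu$. Since $\lambda\mapsto\mu$ is a bijection of $\Lambda^S_\sigma$, summing over $\lambda$ gives (C3). This proves Proposition~\ref{prop:difference}, and with it Theorem~\ref{thm:mirror}. \qed

\begin{rmk}
The simplest stacky example gives a check on the conventions. Take $\X=[\CC/\mu_2]$, with $N=\ZZ$, $\rho_1=2$ and $s_1=1$, and write $u=u_1$, $y=y^1$. Then $\Phi_2(u)=u-z/2$ and $\sS_2(f_0+f_1y)=x\big(u\,\Phi_2(f_1)+\Phi_2(f_0)\,y\big)$. Condition (C3) generates the series
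\[
I^S|_{t=0}=z+xy+\frac{x^2u}{2z}+\frac{x^3(u-z/2)}{6z^2}\,y+\cdots .
\]
As $(y,y)=\frac12$, the coefficient of $x^3z^{-1}$ gives $\langle y,y,y,y\rangle_{0,4,0}=-\frac14$. This agrees with the degree $\frac14$ of the Hodge bundle on the space of double covers of $\PP^1$ with four marked branch points.
\end{rmk}

\end{document}
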